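# STEADY FRONTS IN BISTABLE CML WITHOUT MONOTONICITY

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that a diffusive Coupled Map Lattice has a steady front at every value of the coupling, as soon as its local map is continuous, bistable and obeys the equal area rule. No monotonicity, smoothness or symmetry is required. Unless these fronts form a continuum, the pinning survives all small bistable perturbations of the map. For smooth maps with slope larger than $-1$, we obtain a spectrally stable front for all couplings up to $(\sqrt5-1)/2$. We also show that this stability result fails at every coupling in $(2/3,1)$.

&nbsp;

In a discrete medium, an interface between two stable phases can be held in place by the lattice. For Coupled Map Lattices (CML), this pinning was established by Fernandez [1]. He computed the steady kinks of an increasing piecewise affine map, determined their stability, and found the critical coupling at which they disappear. When the two phases are symmetric, these kinks exist at every coupling.

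The later theory rests on the same order structure. Coutinho and Fernandez constructed the travelling fronts of the piecewise affine model [2, 3], and then those of general increasing bistable maps with convolution couplings [4]. An abstract theory for monotone systems is given in [5]. For integro-difference equations with an increasing local map, the direction of propagation is decided by the signed area between the graph of the map and the diagonal [6].

Many local maps of interest are not increasing. In population models, an Allee effect combined with overcompensation gives a humped bistable map, and fronts may then move irregularly [7]. The comparison principle is lost. Continuation from the uncoupled system [1, 8] still gives steady fronts, but only at weak coupling. To our knowledge, no general existence result was available for such maps beyond this regime.

In this article, we remove both the monotonicity assumption and the restriction on the coupling. Theorem (2.1) gives a steady kink for every continuous bistable map with equal areas and every $\epsilon\in(0,1]$, and extends the pinning to nearby maps with unequal areas. Theorem (4.1) deals with stability. In the last section, we show that neither the area condition nor a bound on the coupling in the stability theorem can be dropped. At this level of generality, we do not obtain a formula for the critical coupling like that of [1].

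The main difficulty is that the kinks are critical points of an action which has infinitely many ascending and descending directions. Following an idea of Conley and Zehnder [9], we study the bounded orbits of a gradient-like flow. As in [10, 11], we also use the fact that a nearest-neighbour flow creates no sign changes. The new ingredients are a flow which has both properties although the local map is not invertible, and an estimate of the action it must dissipate to move an interface.

# 1 Definitions

The CML acts on $[0,1]^{\mathbb Z}$ by $F_\epsilon x=Lf(x)$, where $f$ is applied to each component and

$$(Lu)_i=(1-\epsilon)u_i+\frac\epsilon2(u_{i-1}+u_{i+1}),\qquad 0<\epsilon\le1 .$$

On $\ell^2(\mathbb Z)$, the operator $L$ is self-adjoint, has spectrum $[1-2\epsilon,1]$ and has no eigenvalue.

**Definition (1.1).** A continuous map $f:[0,1]\to[0,1]$ is *bistable* if it has fixed points $X^-<c<X^+$ such that all orbits starting in $[0,c)$ converge to $X^-$ and all orbits starting in $(c,1]$ converge to $X^+$. It is *balanced* if

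$$\Delta(f):=\int_{X^-}^{X^+}(f(x)-x)\,dx=0 .$$

For a bistable map,

$$f(x)-c\ \text{ has the sign of }\ x-c,\qquad f(x)-x\ \text{ has the sign of }\ -(x-X^-)(x-c)(x-X^+).\tag{1}$$

Conversely, a continuous map which satisfies (1) and has no 2-cycle is bistable. Indeed, by Coppel's theorem [12], all orbits of a continuous self-map of a compact interval without 2-cycles converge. Note that a map with $f'>-1$ has no 2-cycle.

The kinks of [1] are increasing sequences. When $f$ decreases near $X^\pm$, the tails of a front oscillate in general, so we use the following notion.

**Definition (1.2).** A finite or infinite sequence is *single-crossing* if there are no indices $i<j$ with $x_i>c>x_j$. A *steady kink* is a single-crossing fixed point of $F_\epsilon$ such that $x_i\to X^\pm$ as $i\to\pm\infty$.

The single-crossing property passes to componentwise limits. By (1), it holds for $x$ if and only if it holds for $f(x)$.

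In the proofs, we translate the variable so that $c=0$. The map is then defined on an interval $I\subset(-1,1)$, and we extend it continuously to $\mathbb R$ with slope $1/2$ outside $I$. The extension satisfies (1) and

$$\max_{[-S,S]}|f|<S\qquad\forall S\ge1.\tag{2}$$

Bounded solutions of $x=Lf(x)$ take their values in $I$. Indeed, $\sup_ix_i>\max I$ would give $\sup_if(x_i)<\sup_ix_i$, and similarly for the infimum.

We shall also use that the three fixed points depend continuously on the bistable map in the uniform norm. To see this, take any $p_-\in(X^-,c)$ and $p_+\in(c,X^+)$. A bistable map $g$ close to $f$ satisfies $g(p_-)<p_-$ and $g(p_+)>p_+$. By (1), the points $p_\pm$ separate the three fixed points of $g$, and each of these is close to a fixed point of $f$. Consequently $\Delta$ and the above normalization are continuous in $f$.

# 2 The kink solutions

Our main result is the following.

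**Theorem (2.1).** *Let $f$ be a balanced bistable map and let $0<\epsilon\le1$. Then the CML has a steady kink. Moreover, at least one of the following assertions holds.*

*(a) For every $v\in(X^-,X^+)\setminus\{c\}$, there is a steady kink with $f(x_0)=v$.*

*(b) There is $\delta>0$ such that every bistable map $g$ with $\|g-f\|_\infty<\delta$, balanced or not, has a steady kink at the coupling $\epsilon$.*

In particular, (b) holds whenever $f$ has only countably many steady kinks. Case (a) is a continuum of fronts, a phenomenon known to occur for special nonlinearities [13].

The proof is given in section 3. We first classify the single-crossing fixed points. The following lemma is a classical consequence of the absence of 2-cycles (compare [12]).

**Lemma (2.2).** *If a compact interval $J\subset(0,\infty)$ satisfies $J\subset f(J)$, then $J=\{X^+\}$. The symmetric statement holds in $(-\infty,0)$.*

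*Proof.* The function $f^2(x)-x$ does not vanish on $(0,X^+)$ and is positive near $0$. Hence it is positive on $(0,X^+)$.

Let $J=[m,M]$ and choose $p,q\in J$ with $f(p)=M$ and $f(q)=m$. By (1), $p\le X^+\le q$. If either inequality is an equality, then $m=M=X^+$. Otherwise there is $p'\in[p,X^+)$ with $f(p')=q$. Then $f^2(p')=m\le p'$, a contradiction. □

**Lemma (2.3).** *Let $(u_i)_{i\ge0}$ and $(x_i)_{i\ge1}$ be bounded sequences with $u_i=f(x_i)$ and $x_i=(Lu)_i$ for $i\ge1$. Assume that $u_i\ge0$ for all large $i$. Then either $u_i=0$ for all $i\ge0$, or $x_i$ and $u_i$ tend to $X^+$. The symmetric statement holds if $u_i\le0$ for all large $i$.*

*Proof.* Let $u_i\ge0$ for $i\ge n$. If $u_j=0$ for some $j>n$, then $x_j=0$ and hence $u_{j\pm1}=0$. Two consecutive zeros propagate in both directions, so $u\equiv0$.

Assume now that $u_i>0$ for $i>n$, and take $0<\delta<\inf_{[X^+,\infty)}f$. If $0<u_i\le\delta$, then $0<x_i<X^+$, so that $u_i>x_i=(Lu)_i$. It follows that $w=\min(u,\delta)$ satisfies $w_i\ge(Lw)_i$ for all $i>n$. Thus $w$ is concave and nonnegative on a half-line, hence nondecreasing there.

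Therefore $J=[\liminf x_i,\limsup x_i]$ is contained in $(0,\infty)$. Since $x_i$ is an average of $f(x_{i-1})$, $f(x_i)$ and $f(x_{i+1})$, we have $J\subset f(J)$. Lemma (2.2) concludes the proof. □

**Proposition (2.4).** *A single-crossing fixed point of $F_\epsilon$ is either a steady kink or one of the constants $X^-,0,X^+$.*

*Proof.* Let $x\not\equiv0$. Each tail has a constant sign in the weak sense, and no tail vanishes because zeros propagate. By Lemma (2.3), each tail tends to $X^-$ or $X^+$.

If the two limits differ, $x$ is a kink. If both are $X^+$, then $x\ge0$ everywhere, and $x>0$ by the propagation of zeros. Lemma (2.2), applied to $[\inf x_i,\sup x_i]$, gives $x\equiv X^+$. The remaining case is symmetric. □

# 3 The existence of the kinks

We work on $N$ sites and construct an orbit of an auxiliary flow whose interface is in the middle of the lattice at time $0$. If there is no kink, this interface must travel to the boundary. Each site it crosses costs a fixed amount of action, whereas the total action available is only $N|\Delta|+o(N)$.

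### The auxiliary flow

We call a map $h:\mathbb R\to\mathbb R$ *regular* if it satisfies (2) and $h(x)=x\gamma(x)$, where $\gamma$ is Lipschitz and $0<\gamma_0\le\gamma\le\gamma_1<\infty$. Every normalized bistable map $g$ is a uniform limit of regular maps. It suffices to interpolate $g(x)/x$ linearly between the points $j/p$, $0<|j|\le p$, to keep it unchanged for $|x|\ge1$, and to let $p\to\infty$.

Given a regular map $h$, choose

$$\bar k>1/\gamma_0,\qquad \Lambda=\bar k^2+1,\qquad \omega>1+\bar k^2\gamma_1,\qquad V(u)=\omega\,\big(\max(|u|-1,0)\big)^2 .$$

The variables are $u_i\in[-2,2]$ and $k_i\in[0,\bar k]$ for $1\le i\le N$. The boundary values depend on a parameter $\sigma\in[-1,1]$:

$$u_0=\max(-1,2\sigma-1),\qquad u_{N+1}=\min(1,2\sigma+1).$$

Thus $u_0\le\sigma\le u_{N+1}$ and $\max(|u_0|,|u_{N+1}|)=1$. We set

$$x_i=k_iu_i,\qquad r_i=h(x_i)-u_i,\qquad e_i=(Lu)_i-x_i-V'(u_i),$$

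and we consider the system

$$\dot u_i=e_i+k_ir_i,\tag{3a}$$

$$\dot k_i=\Lambda\big(k_i\gamma(k_iu_i)-1\big).\tag{3b}$$

With $H(x)=\int_0^xh$, the action is

$$E=\sum_{i=1}^N\Big[x_iu_i-H(x_i)-\frac{u_i^2}2+V(u_i)\Big]+\frac\epsilon4\sum_{i=0}^N(u_{i+1}-u_i)^2 .$$

As a function of $(u,x)$, it has partial derivatives $-e_i$ and $-r_i$. Since $u_i\dot k_i=\Lambda r_i$, we obtain along the solutions

$$\dot E=-\sum_{i=1}^Nd_i,\qquad d_i:=\dot u_i^2+\Lambda r_i^2\ \ge\ \tfrac12(e_i^2+r_i^2).\tag{4}$$

The last inequality follows from $e_i=\dot u_i-k_ir_i$ and the choice of $\Lambda$. It is important that its constant does not depend on $h$.

**Lemma (3.1).** *Let $\chi:\mathbb R\to[0,1]$ be continuous and let $\mathcal M(u)=\sum_{i=1}^N\chi(u_i)$. For some $\sigma$, the system (3) has a solution $\mathbb R\to[-2,2]^N\times[0,\bar k]^N$ such that $(u_i(t))_{0\le i\le N+1}$ is single-crossing for all $t$, and one of the following holds:*

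*(i) $\mathcal M(u(0))=N/2$;*

*(ii) $\mathcal M(u(0))\le N/2$ and $u(t)\ge0$ for all $t$;*

*(iii) $\mathcal M(u(0))\ge N/2$ and $u(t)\le0$ for all $t$.*

*Proof.* Fix $T>0$ and take $(k,\sigma)\in C([-T,T],[0,\bar k]^N)\times[-1,1]$. We solve (3a) forward in time from $u_i(-T)=\sigma$. This equation reads

$$\dot u_i=(Lu)_i-2k_iu_i+k_i^2\gamma(k_iu_i)u_i-V'(u_i).$$

By the choice of $\omega$, the cube $[-2,2]^N$ is forward invariant.

Along the solution, the equation has the linear form $\dot u_i=\frac\epsilon2(u_{i-1}+u_{i+1})+a_i(t)u_i$ with continuous coefficients $a_i$. By the Lie product formula, its evolution is a limit of compositions of two operations: multiplying some $u_i$ by a positive number, and adding to $u_i$ a positive multiple of one of its neighbours.

Both operations preserve the single-crossing property. Indeed, if $u_i$ is positive afterwards, then one of $u_{i-1},u_i,u_{i+1}$ was positive before, so $u_j\ge0$ for all $j>i$. The negative case is symmetric. Hence $u(t)$ is single-crossing. For the same reason, $u\ge0$ if $\sigma=1$ and $u\le0$ if $\sigma=-1$.

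With this function $u$, we solve (3b) backward in time from the value $0$ at $t=T$, and call the solution $\tilde k$. The right-hand side of (3b) is negative at $0$ and positive at $\bar k$, so $\tilde k$ stays in $[0,\bar k]^N$. Finally, let $\tilde\sigma$ be the point of $[-1,1]$ nearest to $\sigma+N/2-\mathcal M(u(0))$.

The map $(k,\sigma)\mapsto(\tilde k,\tilde\sigma)$ is continuous, and its image is relatively compact because $\tilde k$ has a bounded derivative. By Schauder's theorem it has a fixed point. This is a solution of (3) on $[-T,T]$, which satisfies (i) if $|\sigma|<1$, (ii) if $\sigma=1$ and (iii) if $\sigma=-1$. We conclude by letting $T\to\infty$ along a subsequence and using the Arzelà–Ascoli theorem. □

### The limits of the orbit

An *$N$-equilibrium* of $h$ is a single-crossing sequence $(u_i)_{0\le i\le N+1}$ in $[-1,1]$ such that $\max(|u_0|,|u_{N+1}|)=1$ and

$$u_i=h(x_i)\quad\text{with}\quad x_i=(Lu)_i,\qquad1\le i\le N .$$

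Along the orbit of Lemma (3.1), $E$ is bounded. By (4), there are sequences of times tending to $\pm\infty$ along which $\sum d_i\to0$ and the orbit converges. The limits $u^\pm$ satisfy $e=r=0$.

These limits are $N$-equilibria. To check this, let $S=\max_{0\le i\le N+1}|u_i|\ge1$. The numbers $x_i$, $u_i$ and $V'(u_i)$ have the same sign, and $x_i+V'(u_i)=(Lu)_i$. Hence $|x_i|\le S$, and (2) gives $|u_i|<S$ for $1\le i\le N$. So $S=1$ and the terms in $V$ vanish. Moreover,

$$\int_{\mathbb R}\sum_{i=1}^Nd_i\,dt=E(u^-)-E(u^+).\tag{5}$$

**Lemma (3.2).** *Let $g$ be a bistable map with fixed points $Y^-<0<Y^+$ and without steady kink. For every small $\eta>0$, there are $R$, $N_0$ and $\delta>0$ with the following property. If $h$ is regular, $\|h-g\|_\infty\le\delta$ and $N\ge N_0$, then for each $N$-equilibrium of $h$ there is $Y\in\{Y^-,Y^+\}$ such that*

$$|u_i-Y|\le\eta\quad\text{and}\quad|x_i-Y|\le\eta\qquad\text{for }R<i\le N-R .$$

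*Proof.* We first claim that, for $R$ large and $\delta$ small, the four numbers $x_i,u_i,x_{i+1},u_{i+1}$ are within $\eta$ of a common fixed point of $g$ whenever $R<i\le N-R$. Otherwise, we centre a sequence of counterexamples at the offending site and pass to the limit. This gives a nonconstant single-crossing fixed point of the CML of $g$, which is a kink by Proposition (2.4). The claim follows.

For $\eta$ small, the fixed point is the same for all these sites. It remains to exclude the value $0$. Suppose that it occurs along sequences $N\to\infty$ and $\delta\to0$. We pass to the limit from an end of the lattice at which the boundary value is $\pm1$. We obtain a solution on a half-line which is not identically zero, has eventually a constant sign, and eventually satisfies $|u_i|\le\eta$. This contradicts Lemma (2.3). □

### The cost of crossing a site

Let $\mathcal V(f)$ be the set of values $f(x_0)$, where $x$ runs over the single-crossing fixed points of $F_\epsilon$. These fixed points form a compact set in the product topology, so $\mathcal V(f)$ is compact.

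**Lemma (3.3).** *Let $f$ be bistable and let $J$ be a compact interval disjoint from $\mathcal V(f)$. There are $\rho\in\mathbb N$ and $\delta_0,\kappa>0$, depending only on $f$, $\epsilon$ and $J$, with the following property. Let $h$ be regular with $\|h-f\|_\infty\le\delta_0$, and let $(u,k)$ be a state of (3) with $u$ single-crossing. If $\rho<i\le N-\rho$ and $u_i\in J$, then*

$$\sum_{|j-i|\le\rho}(e_j^2+r_j^2)\ge\kappa^2 .$$

*Proof.* Otherwise there are counterexamples with $\rho\to\infty$, $\delta_0\to0$ and $\kappa\to0$, which we centre at $i=0$. The $u_j$ are bounded by $2$. The $x_j$ are bounded because $h(x_j)=u_j+r_j$ and $|f(x)|\to\infty$ as $|x|\to\infty$.

Along a subsequence, we obtain limit sequences on $\mathbb Z$ such that $u$ is single-crossing, $u_0\in J$ and

$$u=f(x),\qquad x+p=Lu .$$

Here $p_j$ is the limit of $V'(u_j)$. Thus $p_ju_j\ge0$, and $p_j=0$ if $|u_j|<1$.

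Let $S=\sup|u_j|$. As above, $|x_j|\le S$ for all $j$, so (2) excludes $S\ge1$. Hence $p=0$ and $u_0\in\mathcal V(f)$, a contradiction. □

*Proof of Theorem (2.1).* If (a) holds, there is a kink and we are done. Assume that (a) fails. By Proposition (2.4), the closed set $\mathcal V(f)$ misses a point of $(X^-,X^+)$, and hence a compact interval $J\subset(X^-,X^+)$ of positive length.

Take $\rho,\delta_0,\kappa$ from Lemma (3.3). Choose a nondecreasing $C^1$ function $\chi$, equal to $0$ on the left of $J$ and to $1$ on its right, and set

$$B=\sqrt2\,(2\rho+1)\,\|\chi'\|_\infty/\kappa .$$

Let $g$ be a normalized bistable map with $\|g-f\|_\infty\le\delta_0/2$ and $J\subset(Y^-,Y^+)$. We shall prove that

$$g\text{ has no steady kink}\ \Longrightarrow\ |\Delta(g)|\ge\frac1{2B}.\tag{6}$$

Since $\Delta$ is continuous and $\Delta(f)=0$, this gives (b). The choice $g=f$ then gives the existence of a kink.

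Assume that $g$ has no steady kink. Take $\eta$ small, with $J\subset(Y^-+\eta,Y^+-\eta)$, and take $R,N_0,\delta$ from Lemma (3.2). Fix a regular map $h$ with $\|h-g\|_\infty\le\min(\delta,\eta,\delta_0/2)$. For $N\ge N_0$, consider the orbit of Lemma (3.1) and its limits $u^\pm$.

We first bound the dissipation from above. Let $W(Y)=\int_0^Y(x-g(x))\,dx$, so that $W(Y^-)-W(Y^+)=\Delta(g)$. By Lemma (3.2), the action of an $N$-equilibrium equals $NW(Y)+O(\eta N+R)$ with $Y\in\{Y^-,Y^+\}$. The implied constant is absolute, because $u$, $x$, $h(x)$ and $g(x)$ are bounded by $1$. So (5) gives

$$\int_{\mathbb R}\sum_id_i\,dt\le N|\Delta(g)|+C(\eta N+R).\tag{7}$$

We now bound it from below. By Lemma (3.2), either $\mathcal M(u^+)\ge N-2R$ or $\mathcal M(u^+)\le2R$. The first possibility occurs in case (ii) of Lemma (3.1), and the second in case (iii). In all three cases,

$$|\mathcal M(u^+)-\mathcal M(u(0))|\ge N/2-2R .$$

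The derivative $\chi'(u_i)$ vanishes unless $u_i\in J$. For $\rho<i\le N-\rho$, Lemma (3.3) and (4) therefore give

$$\Big|\frac d{dt}\chi(u_i)\Big|\le\|\chi'\|_\infty\sqrt{d_i}\;\frac1\kappa\Big(2\sum_{|j-i|\le\rho}d_j\Big)^{1/2}\le\frac{\sqrt2\,\|\chi'\|_\infty}\kappa\sum_{|j-i|\le\rho}d_j .$$

The other sites contribute at most $2\rho$ to the change of $\mathcal M$. Summing over $i$, integrating in time and using (7), we obtain

$$N/2-2R-2\rho\le B\big(N|\Delta(g)|+C(\eta N+R)\big).$$

We divide by $N$, let $N\to\infty$ and then $\eta\to0$. This proves (6). □

# 4 The stability analysis

When $f$ is $C^1$, the Jacobian of $F_\epsilon$ at a fixed point $x$ is $LD$, where $D$ is the diagonal operator with entries $D_i=f'(x_i)$. For $\epsilon>1/2$ and a non-monotone map, both factors may be indefinite, so the eigenvalues need not be real.

**Theorem (4.1).** *Let $f$ be a balanced bistable map of class $C^1$, with $f'>-1$ and $f'(X^\pm)<1<f'(c)$. Assume that*

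$$\epsilon\le\frac{\sqrt5-1}2\qquad\text{or}\qquad(2\epsilon-1)\max f'\le1 .$$

*(i) There is a steady kink whose Jacobian on $\ell^\infty$ has its spectrum in $\{|\mu|<1\}\cup\{1\}$. If $1$ is not an eigenvalue, this kink is exponentially stable in $\ell^\infty$.*

*(ii) The map $f$ is a $C^1$ limit of balanced bistable maps which have an exponentially stable steady kink at the coupling $\epsilon$.*

The assumptions imply $\epsilon<1$. Then $1+L$ is invertible, and its inverse is a convolution with a summable kernel. We set $K=L(1+L)^{-1}$. The kink will be a minimizer of an energy with a sign-changing interaction kernel; energies of this type were studied in the continuum in [14].

**Proposition (4.2).** *Let $f$ be as in Theorem (4.1) and let $0<\epsilon<1$. There is a steady kink such that*

$$(1+D)^{-1}\ge K\quad\text{on }\ell^2.\tag{8}$$

*Proof.* In this proof we use a $C^1$ extension of $f$, with $f'>-1$, with $0<f(x)/x<1$ outside $I$, and with slope $1/2$ near infinity. Bounded fixed points still take their values in $I$.

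The change of variable $s=(x+f(x))/2$ is a diffeomorphism of $\mathbb R$ which fixes $X^-$, $0$ and $X^+$. Put

$$\varrho(s)=\frac{f(x)-x}2,\qquad U(s)=-\int_{X^-}^s\varrho .$$

One computes $U(X^+)=-\Delta(f)/2=0$ and $U''=(1-f')/(1+f')$. By (1), $U$ is nonnegative and vanishes only at $X^\pm$. It tends to infinity with $|s|$.

With $A=(1-L)(1+L)^{-1}$, the fixed point equation reads $As=\varrho(s)$. Let $(\nabla s)_i=s_{i+1}-s_i$, so that $1-L=\frac\epsilon2\nabla^*\nabla$. We minimize

$$\mathcal E(s)=\frac\epsilon4\big\langle\nabla s,(1+L)^{-1}\nabla s\big\rangle+\sum_iU(s_i)$$

over the set $\mathcal C$ of sequences with $\nabla s\in\ell^2$, $s_i\le0$ for $i\le0$ and $s_i\ge0$ for $i\ge1$. A step from $X^-$ to $X^+$ has finite energy. Along a minimizing sequence, $s$ is bounded and $\nabla s$ is bounded in $\ell^2$. Weak lower semicontinuity and Fatou's lemma give a minimizer $s$. Since $\sum U(s_i)<\infty$, we have $s_i\to X^\pm$ as $i\to\pm\infty$.

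We show that the constraints are inactive. The gradient of $\mathcal E$ is $p=As-\varrho(s)$. Put $x=s-As$ and $u=s+As$, so that $x=Lu$.

- If $s_i\ne0$, then $p_i=0$, and $u_i=f(x_i)$ has the sign of $s_i$.
- If $s_i=0$ and $i\ge1$, then $p_i\ge0$ and $u_i=-x_i=p_i$.

Thus $u_i\ge0$ for all $i\ge1$. Suppose that $s_j=0$ for some $j\ge2$. Then $-p_j=(Lu)_j\ge0$, which forces $u_{j+1}=0$ and so $s_{j+1}=0$. By induction $s_i=0$ for all $i\ge j$, which is absurd. In the same way, $s_j\ne0$ for $j\le-1$.

If $s_1=0$, giving $s_1$ a negative value produces a translate of an element of $\mathcal C$. Since $\mathcal E$ is translation invariant, $p_1=0$. Likewise $p_0=0$. Hence $p=0$ and $x$ is a steady kink.

Finally, $s_0$ and $s_1$ cannot both vanish, because two consecutive zeros propagate. So all small perturbations of $s$ with a given finite support belong to translates of $\mathcal C$. The second variation is therefore nonnegative:

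$$0\le A+U''(s)=2\big[(1+D)^{-1}-K\big].\qquad\square$$

The inequality (8) controls the whole spectrum as soon as $D$ is not too large.

**Lemma (4.3).** *Let $M>1$ satisfy $(2\epsilon-1)M\le1$. Let $D$ be a real diagonal operator which satisfies (8) and $-1<\inf D_i\le\sup D_i\le M$. Then every eigenvalue $\mu\neq1$ of $LD$ on $\ell^2$ satisfies $|\mu|<1$.*

*Proof.* Put $m=1/M$, so that the spectrum of $L$ lies in $[-m,1]$. Let $LDv=\mu v$ with $\|v\|=1$ and $|\mu|\ge1$. Set $w=Dv\neq0$ and $q=\langle v,Dv\rangle>-1$. Then $\langle w,Lw\rangle=\mu q$, so $\mu q$ is real.

From $(M-D)(1+D)\ge0$, we get

$$m\|w\|^2\le1+(1-m)q.\tag{9}$$

Since $L$ has no eigenvalue, $\langle w,(1-L)(m+L)w\rangle>0$. That is, $|\mu|^2<m\|w\|^2+(1-m)\mu q$. Together with (9), this gives

$$|\mu|^2<1+(1-m)(1+\mu)q .$$

If $\mu$ is not real, then $q=0$ and $|\mu|<1$, a contradiction. If $\mu\le-1$, the right-hand side is at most $1+(|\mu|-1)=|\mu|$, again a contradiction.

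Suppose that $\mu>1$. We test (8) on $y=(1+D)v=\mu^{-1}(\mu+L)w$. Using $v=\mu^{-1}Lw$, we find

$$0\le\langle y,v\rangle-\langle y,Ky\rangle=\frac{1-\mu}{\mu^2}\,\big\langle w,(\mu+L)Kw\big\rangle .$$

For $\lambda\in[-m,1]$, we have $\mu+\lambda>0$ and, by concavity,

$$\frac\lambda{1+\lambda}\ge\frac{\lambda-m}{2(1-m)} .$$

Hence $\langle w,(\mu+L)(L-m)w\rangle\le0$. After division by $\mu$, this reads $\mu+(\mu-m)q\le m\|w\|^2$. With (9), we obtain $(\mu-1)(1+q)\le0$, which is impossible. □

*Proof of Theorem (4.1).* (i) Take the kink of Proposition (4.2). Under the second assumption on $\epsilon$, Lemma (4.3) applies with $M=\max f'$.

Under the first assumption, we use the diagonal entries of $K$:

$$K_{ii}=1-\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{2-\epsilon+\epsilon\cos\theta}=1-\frac1{2\sqrt{1-\epsilon}}>0 .$$

By (8), $D_i\le M:=1/(2\sqrt{1-\epsilon}-1)$, and $M>1$. The condition $(2\epsilon-1)M\le1$ is equivalent to $\epsilon^2\le1-\epsilon$, that is, to $\epsilon\le(\sqrt5-1)/2$. So Lemma (4.3) applies again.

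Since $D_i\to f'(X^\pm)\in(-1,1)$, the Jacobian is the sum of a finite rank operator and of an operator of norm less than $1$ on both $\ell^2$ and $\ell^\infty$. Its spectrum on $\ell^\infty$ in $\{|\mu|\ge1\}$ thus consists of eigenvalues with eigenvectors in $\ell^2$. This proves the spectral statement. If $1$ is not an eigenvalue, the spectral radius is less than $1$. Exponential stability follows because $F_\epsilon$ is $C^1$ on $\ell^\infty$.

(ii) The set $Z=\{x_i: D_i\ge1\}$ is finite and does not contain $X^\pm$. If some $x_i$ is an endpoint of $I$, then $x_i=(Lf(x))_i$ forces $f(x_i)=x_i$, so $x_i=X^\pm$. Hence each $z\in Z$ is interior to $I$, and so is $f(z)$ because $f'(z)\ne0$.

Choose a $C^1$ function $\psi$ supported in small disjoint neighbourhoods of the points $z\in Z$. We require that each neighbourhood contain no value $x_i$ and no fixed point of $f$ other than possibly $z$, that $\psi$ be odd about $z$ there, and that $\psi'(z)=1$.

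For small $t>0$, the map $f_t=f-t\psi$ sends $I$ into itself, satisfies (1) and $f_t'>-1$, and is balanced. The sequence $x$ is still a steady kink. Its new diagonal operator $D^t$ satisfies $D^t\le D$, with strict inequality exactly at the sites where $D_i\ge1$. So (8) and Lemma (4.3) hold for $D^t$.

Suppose that $LD^tv=v$ with $v\in\ell^2$. Then $y=(1+D^t)v$ satisfies $(1+D^t)^{-1}y=Ky$. By (8) for $D$, the vector $y$ vanishes wherever $D_i^t<D_i$. So $v$ is supported on sites where $|D^t_i|<1$, and $\|v\|=\|LD^tv\|$ forces $v=0$. The kink is therefore exponentially stable for $f_t$. □

# 5 The conditions for existence and stability

We first show that the equal area rule is the exact condition for pinning to survive an arbitrary slowing down of the local dynamics. For $0<\tau\le1$, let

$$f_\tau(x)=(1-\tau)x+\tau f(x).$$

This map satisfies (1). A 2-cycle $p<q$ of $f_\tau$ would give $[p,q]\subset f([p,q])$, contrary to Lemma (2.2). So $f_\tau$ is bistable, and $\Delta(f_\tau)=\tau\Delta(f)$.

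**Proposition (5.1).** *Let $f$ be bistable and let $0<\epsilon\le1$. Then $f_\tau$ has a steady kink for every $\tau\in(0,1]$ if and only if $f$ is balanced.*

*Proof.* One implication is Theorem (2.1). Conversely, let $x$ be a steady kink of $f_\tau$ and let $u=f_\tau(x)$. Then

$$\frac\epsilon2(u_{i+1}-2u_i+u_{i-1})=x_i-u_i=\tau\big(x_i-f(x_i)\big).$$

Since $u$ is bounded, its first differences are $O(\sqrt\tau)$. Fix $v\in(0,X^+)$ and place the origin at the first site where $u_i\ge v$. Along a sequence $\tau\to0$, the interpolations of $u$ in the variable $i\sqrt\tau$ converge locally uniformly to a bounded single-crossing solution of

$$\frac\epsilon2\phi''=\phi-f(\phi),\qquad\phi(0)=v,\qquad\phi\le v\ \text{ on }(-\infty,0].$$

On $[0,\infty)$ we have $\phi\ge0$. There $\max(\phi,X^+)$ is convex and bounded, hence nonincreasing, so $\phi\le X^+$. Then $\phi$ is concave and nondecreasing, and $(\phi,\phi')\to(X^+,0)$ at $+\infty$.

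If $\phi$ were nonnegative on $(-\infty,0]$, it would be concave and bounded there, hence equal to $v$. This is impossible since $f(v)\ne v$. So $\phi$ takes a value in $(X^-,0)$, and the previous argument gives $(\phi,\phi')\to(X^-,0)$ at $-\infty$. The conservation of $\frac\epsilon4\phi'^2+\int_0^\phi(f(x)-x)\,dx$ now yields $\Delta(f)=0$. □

We finally show that, at strong coupling, the kinks of Theorem (2.1) may all be unstable.

**Proposition (5.2).** *For every $\epsilon\in(2/3,1)$, there is a smooth balanced bistable map with $f'>-1$ and $f'(X^\pm)<1<f'(c)$ such that the Jacobian at every steady kink has a real eigenvalue larger than $1$.*

*Proof.* For $\mu\ge1$ and $0<a\le1$, let $K_{\mu,a}=L(\mu+aL)^{-1}$. This is a convolution with an even summable kernel, whose diagonal entry $b_a(\mu)$ is continuous in $a$. For $a=1$,

$$b_1(\mu)=1-\Big(1+\frac{2(1-\epsilon)}\mu-\frac{2\epsilon-1}{\mu^2}\Big)^{-1/2}.$$

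This function has a strict positive maximum at $\mu_*=(2\epsilon-1)/(1-\epsilon)$, and $\mu_*>1$ because $\epsilon>2/3$. Moreover $b_1(\mu_*)\le1/(1+\mu_*)<1/2$. We can therefore choose $Q>2$, and then $a<1$ close to $1$, such that

$$b_a(1)<1/Q<b_a(\mu_*).\tag{10}$$

Put $\theta=(1+a)/Q<1$ and take $\eta>0$ small. Let $\varphi$ be smooth, odd, nondecreasing and concave on $[0,\infty)$, with $\varphi(x)=Qx$ on $[0,\theta-\eta]$ and $\varphi(x)=1+a$ for $x\ge\theta+\eta$. We consider

$$f(x)=\varphi(x)-ax\qquad\text{on }[-1-a,1+a],$$

which can be rescaled to $[0,1]$. This odd map sends the interval into itself, satisfies (1) with $X^\pm=\pm1$, and has $f'\ge-a$. So it is bistable and balanced. Also $f'(\pm1)=-a$ and $f'(0)=Q-a>1$.

A steady kink solves $x=K_{1,a}\varphi(x)$. Suppose that $|x_i|>\theta-\eta$ for all $i$, and translate so that $x_0<0<x_1$. Then $\varphi(x_i)=\pm(1+a)+O(\eta)$, with the plus sign for $i\ge1$. Since the kernel is even,

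$$x_1=(1+a)\,b_a(1)+O(\eta).$$

By (10), this is less than $\theta-\eta$ for small $\eta$, a contradiction. So every steady kink has a site $j$ with $\varphi'(x_j)=Q$.

We conclude by the Birman–Schwinger argument. The diagonal operator $P$ with entries $\varphi'(x_i)$ is nonnegative and has finite rank. The largest eigenvalue of $P^{1/2}K_{\mu,a}P^{1/2}$ is continuous in $\mu$. It is at least $Qb_a(\mu_*)>1$ at $\mu_*$, and it tends to $0$ as $\mu\to\infty$. Hence it equals $1$ for some $\mu>\mu_*$.

If $y$ is a corresponding eigenvector, then $v=K_{\mu,a}P^{1/2}y$ is nonzero and satisfies $(\mu+aL)v=LPv$. That is, $L(P-a)v=\mu v$, and $L(P-a)$ is the Jacobian at $x$. □

The largest coupling up to which Theorem (4.1)(i) holds for all its maps thus lies between $(\sqrt5-1)/2\approx0.618$ and $2/3$. We have not determined its exact value.
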